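# Sharp differentiability results for optimal control of the two-phase Navier–Stokes equations with surface tension: large data and $L_p$ controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the solution of the sharp-interface two-phase Navier–Stokes equations with surface tension in $\mathbb R^{n+1}$ depends on a distributed control. Diehl, Haubner, Ulbrich and Ulbrich proved continuous differentiability for small data, $p>n+3$ and controls in $L_p(0,t_0;H^1_p)$. We remove the smallness assumption and the spatial derivative of the control, and we allow all $p>(n+3)/2$, $p\ne3$. The data that admit a solution on $(0,t_0)$ form an open set. On this set the state is continuously differentiable with respect to $L_p$ controls, in a space with one derivative less than the maximal regularity space. This loss cannot be avoided. In weaker norms the derivative is locally Hölder continuous with any exponent below $1-1/p$. If the viscosities differ, no exponent above $1-1/p$ is possible, even for a linear observation of the velocity with a smooth weight. The proofs rest on maximal regularity, at several levels of smoothness, for the linearization at an arbitrary state.

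**Keywords.** two-phase flow, surface tension, sharp interface, Navier–Stokes equations, maximal regularity, differentiability, optimal control

## 1 Introduction

Two immiscible fluids with constant densities $\rho_i>0$ and viscosities $\mu_i>0$ fill the regions $\Omega_1(t)$ below and $\Omega_2(t)$ above the graph $\Gamma(t)=\{(x,h(t,x)):x\in\mathbb R^n\}$. Let $\nu$ be the upward unit normal, $V$ the normal velocity and $\kappa=-\operatorname{div}_\Gamma\nu$ the curvature. Brackets $[\cdot]$ denote the upper minus the lower trace. With surface tension $\sigma>0$ and a control $c$, the flow on $J=(0,t_0)$ obeys

$$
\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u+\nabla q=c,\qquad \operatorname{div}u&=0 &&\text{in }\Omega_1(t)\cup\Omega_2(t),\\
-[\mu(\nabla u+\nabla u^\top)-q\,\mathrm{Id}]\nu=\sigma\kappa\nu,\qquad [u]=0,\qquad V&=u\cdot\nu &&\text{on }\Gamma(t),
\end{aligned}\tag{1.1}
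$$

with prescribed initial velocity and initial height.

For $c=0$, Prüss and Simonett solved (1.1) in the class of maximal $L_p$-regularity with $p>n+3$. They treated small data in [9], and interfaces of small slope on short time intervals in [10]. Köhne, Prüss and Wilke [7] treated large data in bounded geometries, and an $L_p$–$L_q$ theory is given by Shibata and Saito [12]. The range $p>(n+3)/2$ was announced in [9], and product estimates for it were proved by Köhne and Saal [8].

Much of the literature on the control of two-phase flow concerns diffuse interfaces; see for instance [5]. The work closest to ours is that of Diehl, Haubner, Ulbrich and Ulbrich [4, Sections 3.1 and 3.2]. For $p>n+3$ and small data, they show that the state is $C^\infty$ with respect to a control prescribed in flattened coordinates. For the actual control in (1.1) they obtain a $C^1$ map, provided $c\in L_p(J;H^1_p)$. The extra derivative is used because flattening turns $c$ into $c(t,x,y+h(t,x))$, which for general $c\in L_p$ is not a Lipschitz function of $h$ with values in $L_p$. We know of no differentiability result for (1.1) with large data or with controls that are only in $L_p$.

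In this paper $p>(n+3)/2$, $p\neq3$, and nothing is assumed to be small. The main result, Theorem 11, gives the following for $c\in L_p(J\times\mathbb R^{n+1})$.

- The problem is locally well posed, and the data with a solution on all of $J$ form an open set.
- On this set the state is a $C^1$ function of the initial velocity and the control, with the loss of one derivative.
- In weaker norms it is a $C^{1,\beta}$ function of the control for every $\beta<1-1/p$.
- No derivative is lost if also $\partial_yc\in L_p$.

Theorem 12 shows that the last condition is locally necessary, and that the threshold $1-1/p$ is sharp when $\mu_1\ne\mu_2$. We do not decide the endpoint $\beta=1-1/p$. The value $p=3$ is excluded as in [9].

The only solvability result we import is the one of [9] for the flat linear problem. The transport term in the principal part, the localization and the continuity method follow [7, 10]. Pairing a strong with a weak norm is a classical way to handle a loss of derivatives. The main new step is an estimate for the full linearization below the maximal regularity level, down to the level where the velocity ceases to have a trace.

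Section 2 contains the transformation and the function spaces. We treat the linearization in 3.1, the transformed problem in 3.2, the original problem in 3.3 and sharpness in 3.4. Section 4 applies the results to objective functionals.

## 2 Transformation to a flat interface

### 2.1 The transformed problem

Let $\Theta_h(t,x,y)=(t,x,y+h(t,x))$. From now on the physical velocity is called $u^{\rm ph}$, and we write

$$u=(v,w)=u^{\rm ph}\circ\Theta_h,\qquad \pi=q\circ\Theta_h,\qquad z=(u,\pi,h).$$

Then $\rho$ and $\mu$ depend only on the sign of $y$. We write $\gamma$ for the trace on $\{y=0\}$ and $\delta_0$ for the Dirac measure in $y$. Functions of $(t,x)$ are regarded as constant in $y$. For $\xi=\xi(t,x)\in\mathbb R^n$ put

$$P_\xi=\mathrm{Id}-\binom\xi0e_{n+1}^\top,\qquad \mathsf n_\xi=P_\xi e_{n+1}=\binom{-\xi}1,\qquad \nabla^\xi=P_\xi\nabla,$$

$$D^\xi u=\nabla^\xi u+(\nabla^\xi u)^\top,\qquad \operatorname{div}^\xi u=\operatorname{div}(P_\xi^\top u).$$

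The divergence of a matrix is taken by rows. With $\xi=\nabla h$ and $\kappa(h)=\operatorname{div}_x(\xi/\sqrt{1+|\xi|^2})$, define $\mathcal A=(\mathcal A_1,\mathcal A_2,\mathcal A_3)$ by

$$
\begin{aligned}
\mathcal A_1(z)&=\rho(\partial_tu-\partial_th\,\partial_yu+u\cdot\nabla^\xi u)-\operatorname{div}^\xi(\mu D^\xi u)+\nabla^\xi\pi-\sigma\kappa(h)\,\mathsf n_\xi\delta_0,\\
\mathcal A_2(z)&=\operatorname{div}^\xi u,\qquad\qquad \mathcal A_3(z)=\partial_th-\gamma u\cdot\mathsf n_\xi .
\end{aligned}
$$

Derivatives are distributional on the whole space, so the coefficient of $\delta_0$ in $\mathcal A_1$ expresses the stress condition. We identify a force $F$ with the triple $(F,0,0)$. Then (1.1) becomes

$$\mathcal A(z)=c\circ\Theta_h,\qquad (u,h)(0)=(u_0,h_0).\tag{2.1}$$

This is the transformed problem of [4, 9].

### 2.2 Function spaces

Throughout, $p>(n+3)/2$ and $p\ne3$. In particular $p>2$. Put

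$$\Lambda=(1+\partial_t-\Delta_x)^{1/2},\qquad \Lambda_t=(1+\partial_t)^{1/2}.$$

We use the parabolic spaces

$$H^\tau=\Lambda^{-\tau}L_p(\mathbb R\times\mathbb R^n),\qquad \mathcal H^\tau=(\Lambda^2-\partial_y^2)^{-\tau/2}L_p(\mathbb R\times\mathbb R^{n+1}),$$

and the Besov spaces $B^\tau=B^\tau_{pp}$ associated with $H^\tau$; see [1] for their theory. We abbreviate $T_s=B^{s-1/p}$.

The space $\mathcal H^\tau$ is the intersection (for $\tau\ge0$) or the sum (for $\tau\le0$) of $\Lambda^{-\tau}L_p$ and $(1-\partial_y^2)^{-\tau/2}L_p$. The same holds with $\Lambda_t$ and $1-\Delta$ in place of $\Lambda$ and $1-\partial_y^2$. The subscript in $\mathcal H^k_\pm$ means that the regularity is required in each half-space separately.

The *level* $s$ always belongs to $(1/p,1]\cup\{2\}$. We set:

| | $1/p<s\le1$ | $s=2$ |
|---|---|---|
| $X_s$ | $\mathcal H^s$ | $\{u\in\mathcal H^2_\pm:[u]=0\}$ |
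| $S_s$ | $\mathcal H^{s-1}$ | $\mathcal H^1_\pm$ |
| $Y_s$ | $\mathcal H^{s-2}$ | $L_p\oplus T_1\delta_0$ |
| $Z_s$ | $\mathcal H^s$ | $H^1_p(\mathbb R\times\mathbb R^{n+1})$ |

The following standard maps are bounded:

$$\nabla,\Lambda:X_s\to S_s,\qquad \nabla,\Lambda:S_s\to Y_s,\qquad \rho\partial_t:X_s\to Y_s,$$
$$\gamma:X_s\to T_s,\qquad T_{s-1}\ni g\mapsto g\delta_0\in Y_s.$$

The indicator functions of the half-spaces, and hence $\rho^{\pm1}$ and $\mu^{\pm1}$, are multipliers of $S_s$. For $s\le1$ this holds because they multiply $H^\tau_p(\mathbb R)$ for $-1+1/p<\tau<1/p$ [13].

Let $D_s=S_s\cap\operatorname{div}Z_s$. Using the right inverse $\nabla\Delta^{-1}$ of the divergence, we see that

$$\|g\|_{D_s}\simeq\|g\|_{S_s}+\|\Lambda_t^sg\|_{L_p(\dot H^{-1}_p)}.\tag{2.2}$$

The spaces of states and of right-hand sides are

$$\mathbb E^s=\{(u,\pi,h):u\in X_s,\ \nabla\pi\in Y_s,\ h,\partial_th,\nabla h\in T_s\},\qquad \mathbb F^s=Y_s\times D_s\times T_s .$$

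Pressures are taken modulo functions of time, and both norms are written $\|\cdot\|_s$. For $s\le1$ we have $\Lambda^2h\in T_{s-1}$, so

$$\|h\|_{T_{s+1}}\le C\|z\|_s,\qquad\text{and in particular}\qquad\|h\|_\infty\le C\|z\|_1.\tag{2.3}$$

For any of these spaces $W$, let $W(t_0)$ be the space of restrictions to $J$. Then $\mathbb E^2(t_0)$ is the maximal regularity space $\mathbb E(t_0)$ of [4, 9].

For $I=(t_1,t_2)$, let $W[I]$ consist of the restrictions to $(-\infty,t_2)$ that vanish for $t<t_1$, with the quotient norm. An operator is *causal* if its output before any time depends only on its input before that time. A reflection of high order at $t_2$ is a common extension operator for our spaces. Hence estimates for causal operators pass from the line to $W[I]$, with constants independent of $I$.

Let $M_r$, $0<r\le1$, be a causal mollifier on the scale $r$ in space and $r^2$ in time. It shows that $\mathbb E^2[I]$ is dense in $\mathbb E^s[I]$ and that $\mathbb F^2[I]$ is dense in $\mathbb F^s[I]$. Moreover,

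$$\|M_rz\|_2\le Cr^{-1}\|z\|_1,\qquad\|z-M_rz\|_s\le Cr^{1-s}\|z\|_1\quad(s\le1).\tag{2.4}$$

In the next lemma and in 3.1, $o(1)$ denotes a quantity that tends to zero as $I$ shrinks to a fixed time $t_*$, with coefficients and cut-offs held fixed. In the formula

$$\Lambda^{-\varepsilon}\phi=\Gamma(\varepsilon/2)^{-1}\int_0^\infty r^{\varepsilon/2-1}e^{-r}e^{r\Delta_x}\phi(\cdot-r)\,dr,$$

only $r<|I|$ contributes when $\phi\in W[I]$. So $\Lambda^{-\varepsilon}$ has norm $O(|I|^{\varepsilon/2})$ on $W[I]$. Consequently, over $I$ the embeddings

$$X_s\subset S_s\subset\mathcal H^{s-2}\subset Y_s\ \text{(the first two)},\qquad H^\tau\subset H^{\tau-\varepsilon},\quad B^\tau\subset B^{\tau-\varepsilon},\quad\mathcal H^\tau\subset\mathcal H^{\tau-\varepsilon}\tag{2.5}$$

have norm $o(1)$. Also $\|h\|_{T_s[I]}\le|I|\,\|\partial_th\|_{T_s[I]}$.

**Lemma 1.**

(a) *The following products are continuous:*
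$$T_1\cdot S_s\subset Y_s,\qquad S_2\cdot S_s\subset Y_s,\qquad S_2\cdot T_s\subset S_s,\qquad Y_2\cdot T_s\subset Y_s,$$
*and, for $s\le1$,*
$$S_2\cdot T_{s+1}\subset\Lambda^{-s}L_p,\qquad L_p\cdot T_{s+1}\subset S_s .$$
*If the first factor is fixed and the second lies in the space over $I$, the resulting operator has norm $o(1)$.*

(b) *$\mathcal M=\mathbb R+T_2$ is a Banach algebra of bounded, uniformly continuous functions. Every $m\in\mathcal M$ is a multiplier of $T_s$, $T_{s-1}$, $S_s$, $Y_s$ and $Z_s$, where for $Z_2$ we also require $\partial_tm\in T_1$. On the spaces over $I$ its norm is at most $C\|m(t_*)\|_\infty+o(1)$.*

(c) *The map $\xi\mapsto(1+|\xi|^2)^{-1/2}$ is real analytic from $\mathcal M^n$ to $\mathcal M$.*

*Proof.* We use the paraproduct rule for anisotropic spaces [6]. For $p\geq2$, the product of spaces of type $H$ or $B$ and of orders $\alpha,\beta$ embeds into such a space of order $\theta$ if

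$$\theta\le\min(\alpha,\beta),\qquad\alpha+\beta>0,\qquad\alpha+\beta-\theta>(n+2)/p,$$

provided that any factor of order exactly $\theta$ has the type of the target. The same rule holds for $\mathcal H^\tau$, with $n+3$ in place of $n+2$.

(a) Lower the order of the second factor by a small $\varepsilon$, and apply the rule for each fixed $y$. In every case $\alpha+\beta>0$, because $s>1/p$. Also $\alpha+\beta-\theta=2-1/p-\varepsilon$, which exceeds $(n+2)/p$.

Two cases need a comment. In $T_1\cdot S_s$ with $s<1$, the summand $(1-\partial_y^2)^{(1-s)/2}L_p$ is handled by $T_1\cdot H^{-\varepsilon}\subset H^{-1}$. For $S_2\cdot S_s$, use $\mathcal H^1\cdot\mathcal H^{s-1-\varepsilon}\subset\mathcal H^{s-2}$ for each half-space. The factor $o(1)$ comes from (2.5).

(b) Boundedness follows from the same rule, since multiplication by $m$ commutes with operators in $y$. By density it suffices to prove the asymptotic bound for $m\in\mathbb R+C_c^\infty$. After a cut-off in time, $\|m\|_\infty$ is as close to $\|m(t_*)\|_\infty$ as we wish. For $A=H$ or $B$, the usual commutator estimate gives

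$$\|m\phi\|_{A^\tau}\le C\|m\|_\infty\|\phi\|_{A^\tau}+C_m\|\phi\|_{A^{\tau-1/2}},$$

and (2.5) applies. For $Z_2$, use the Leibniz rule and the first product in (a).

(c) The subalgebra $\mathbb C+C_c^\infty$ is dense in the complexification of $\mathcal M$. It contains the reciprocal of each of its elements that is bounded away from zero. So every character is bounded by the supremum norm, and is therefore an evaluation at a point or at infinity. Thus the spectrum of $1+|\xi|^2$ lies in $[1,\infty)$, and the holomorphic functional calculus applies. ∎

## 3 Well-posedness and differentiability with respect to controls

### 3.1 The linearized problem

In linear problems we write $z=(u,\pi,\eta)$. Let $a(\xi)$ be the Hessian of $\sqrt{1+|\xi|^2}$. For $\xi,b\in\mathcal M^n$ with $\partial_t\xi\in T_1$, set

$$
L_{\xi,b}z=\begin{pmatrix}\rho\partial_tu-\operatorname{div}^\xi(\mu D^\xi u)+\nabla^\xi\pi-\sigma\operatorname{div}_x(a(\xi)\nabla\eta)\,\mathsf n_\xi\delta_0\\ \operatorname{div}^\xi u\\ \partial_t\eta+b\cdot\nabla\eta-\gamma u\cdot\mathsf n_\xi\end{pmatrix}.
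$$

By Lemma 1, this operator is bounded from $\mathbb E^s$ to $\mathbb F^s$. We write $L_0=L_{0,0}$.

**Theorem 2** (Prüss and Simonett). *For every bounded interval $I$, the operator $L_0:\mathbb E^2[I]\to\mathbb F^2[I]$ is an isomorphism.*

This is [9, Theorem 5.1] with zero initial values. That theorem uses $-\mu\Delta u$ in the bulk, which changes the force by $\mu\nabla\operatorname{div}u\in L_p$. Its space for the divergence, $H^1_p(\dot H^{-1}_p)\cap L_p(H^1_p(\{y\neq0\}))$, contains $D_2$.

**Lemma 3.** *For every $M$ there are $C,T>0$ such that $\|z\|_s\le C\|L_{\xi,b}z\|_s$ for all constants $|\xi|,|b|\le M$, all intervals with $|I|\le T$, and all $z\in\mathbb E^2[I]$.*

*Proof.* First let $\xi=b=0$. For $s=2$ use Theorem 2. The constant is uniform for $|I|\le1$, because the data can be extended to an interval of length one.

Let $s\le1$. Put $s'=2$ if $s=1$, and $s'=1$ if $s<1$. We deduce the estimate at level $s$ from the one at level $s'$. Write $L_0z=(F,g,g_h)$ and $Q=(\Lambda^2-\partial_y^2)^{-1}$. Define

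$$K=(K_v,K_w)=-\partial_yQF,\qquad v_1=\partial_yQ(K_v/\mu),\qquad w_1=-\partial_yQg,\qquad\pi_1=K_w+2\mu\partial_yw_1,$$

and let $u_1=(v_1,w_1)$, $z_1=(u_1,\pi_1,0)$. Since $QY_2\subset X_2$, we have $z_1\in\mathbb E^2[I]$. Also $\|z_1\|_s\le C\|L_0z\|_s$. The definitions give

$$
\begin{aligned}
F&=\partial_yK+\Lambda^2QF,& -\partial_y(\mu\partial_yv_1)&=\partial_yK_v-\partial_y\big(\mu\Lambda^2Q(K_v/\mu)\big),\\
\partial_yw_1&=g-\Lambda^2Qg,&\partial_y(\pi_1-2\mu\partial_yw_1)&=\partial_yK_w .
\end{aligned}
$$

All other terms in the first two components of $L_0z_1$ contain a derivative in $t$ or $x$. Hence the three components of $L_0(z-z_1)$ are bounded by $C\|L_0z\|_s$ in

$$\Lambda S_s+\Lambda\partial_y(\mu X_s),\qquad\Lambda X_s\cap\operatorname{div}X_s,\qquad T_s,$$

respectively. The operator $\Lambda^{s-s'}$ maps these spaces into $Y_{s'}$, $D_{s'}$ and $T_{s'}$; for the second one use (2.2). It commutes with $L_0$, so

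$$\|\Lambda^{s-s'}(z-z_1)\|_{s'}\le C\|L_0z\|_s .$$

Since $\Lambda^{s'-s}$ maps $\mathbb E^{s'}$ into $\mathbb E^s$, the estimate at level $s$ follows.

For constant $\xi$, apply $(x,y)\mapsto(x,y+\xi\cdot x)$ and then rotate the resulting plane $\Gamma$ back to $\{y=0\}$, rotating $u$ as well. We have $\operatorname{div}_x(a(\xi)\nabla\eta)=\Delta_\Gamma(\eta/|\mathsf n_\xi|)$. So $L_{\xi,0}$ turns into $L_0$, with height $\eta/|\mathsf n_\xi|$.

Finally, the substitution $x\mapsto x-tb$ removes $b$. It produces the term $\rho\,b\cdot\nabla_xu$, which is absorbed by (2.5). Both changes of variables preserve our spaces, uniformly in $|\xi|,|b|\le M$. ∎

To control the pressure in the localization we need a compactness inequality. The blow-down argument in its proof is of the kind introduced by Avellaneda and Lin [2].

**Lemma 4.** *Let $h_*:\mathbb R^n\to\mathbb R$ be bounded and Lipschitz. Put $P_*=P_{\nabla h_*}$ and $G_*=P_*^{-1}P_*^{-\top}$. Let $\mathcal K$ be a compact linear operator from $L_p(\mathbb R^{n+1};\mathbb R^{n+1})$ to a Banach space. For every $\epsilon>0$ there is $C_\epsilon$ such that*

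$$\|\mathcal KV\|\le\epsilon\|V\|_p+C_\epsilon\big(\|\operatorname{div}V\|_{\dot H^{-1}_p}+\|\rho G_*V+\nabla\Pi\|_{H^{-3}_p}\big)$$

*for all $V\in L_p$ and all distributions $\Pi$.*

*Proof.* Otherwise there are $V_k$ and $\Pi_k$ with $\|V_k\|_p=1$ and $\|\mathcal KV_k\|\ge\epsilon$, for which the bracket tends to zero. A weak limit $V$ of a subsequence is nonzero and solenoidal. Moreover, $\rho G_*V$ annihilates solenoidal test fields, so it is a gradient. Undoing the shift by $h_*$, we obtain a nonconstant $q$ with

$$\nabla q\in L_p,\qquad\operatorname{div}(\rho_*^{-1}\nabla q)=0,$$

where $\rho_*=\rho_1$ below and $\rho_*=\rho_2$ above the graph of $h_*$.

Let $\Phi(r)$ be $r^{-1}$ times the root mean square oscillation of $q$ on the ball of radius $r$ about the origin. By Poincaré's inequality, $\Phi(r)\le Cr^{-(n+1)/p}$. Also $\Phi(r)>0$ for large $r$.

Rescale $q$ from that ball to the unit ball, with mean zero and $L_2$ norm one. By Caccioppoli's inequality, the rescaled functions are locally precompact in $L_2$ and locally bounded in $H^1_2$. As $r\to\infty$, the rescaled coefficients converge almost everywhere to the flat coefficient $\rho^{-1}$. Solutions of the flat equation satisfy an interior Lipschitz estimate. Therefore

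$$\limsup_{r\to\infty}\Phi(\theta r)/\Phi(r)\le C_1\qquad(0<\theta<1/4),$$

with $C_1$ independent of $\theta$. For large $r$ and all $k$, it follows that

$$\Phi(r)\le(2C_1)^k\Phi(\theta^{-k}r)\le C\,(2C_1\theta^{(n+1)/p})^k .$$

For small $\theta$ this forces $\Phi(r)=0$, a contradiction. ∎

**Proposition 5.** *Let $\bar z=(\bar u,\bar\pi,\bar h)\in\mathbb E^2$, $\xi=\nabla\bar h$, $b=\gamma\bar v$ and $t_*\in\mathbb R$. There is $C$ such that $\|z\|_s\le C\|L_{\xi,b}z\|_s$ for all $z\in\mathbb E^2[I]$, whenever $I$ lies in a sufficiently small neighborhood of $t_*$.*

*Proof.* Write $L=L_{\xi,b}$, $P=P_\xi$, $Lz=(F,g,g_h)$ and $U=P^\top u$. Cut-offs in time that equal one near $t_*$ are inserted into coefficients without mention.

*Step 1: partition of unity.* By Lemmas 1(b) and 3 there is $\delta>0$ with the following property. The asserted estimate holds for $L_{\xi',b'}$ whenever $(\xi',b')(t_*)$ is uniformly within $\delta$ of a constant of size at most $\|(\xi,b)\|_\infty$.

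Choose $h^\sharp\in C_c^\infty(\mathbb R^n)$ with $\|\xi(t_*)-\nabla h^\sharp\|_\infty\le\delta/2$. Choose $r>2\|h^\sharp\|_\infty$ so large that $h^\sharp=0$ and $|b(t_*)|\le\delta/2$ for $|x|\ge r/2$.

Take a finite smooth partition of unity $\chi_0,\dots,\chi_N$ on $\mathbb R^{n+1}$ as follows. The function $\chi_0$ vanishes on the ball of radius $r$. For $j\ge1$, $\chi_j$ has compact support, near which $(\xi,b)(t_*)$ oscillates by less than $\delta$.

Let $\mathsf B$ be a ball containing all the sets $\operatorname{supp}\nabla\chi_j$. Fix $\omega\in C_c^\infty(\mathsf B)$ with $\int\omega=1$, and normalize the pressure by $\int\omega\,\pi(t)=0$. Put $\chi z=(\chi u,\chi\pi,(\gamma\chi)\eta)$. We claim that

$$\|\chi_jz\|_s\le C\|L(\chi_jz)\|_s,\qquad j=0,\dots,N.\tag{3.1}$$

For $j\ge1$, modify the coefficients away from the support of $\chi_j$ so that they are within $\delta$ of a constant.

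For $j=0$, compose $\chi_0z$ with $\Theta_{-h^\sharp}$. On the support of $\chi_0$ this map preserves the sign of $y$, and it is the identity near the interface. It therefore preserves the norms involved, up to constants. It replaces $\xi$ by $\xi-\nabla h^\sharp$, and we may cut off $b$ inside $\{|x|<r\}$. The new coefficients are within $\delta$ of zero. This proves (3.1).

*Step 2: commutators.* Let $\chi=\chi_j$ and $V=\Lambda_t^sU$. Fix $\zeta\in C_c^\infty(\mathbb R^{n+1})$ with $\zeta=1$ on $\mathsf B$.

The first and third components of $L(\chi z)-\chi Lz$ consist of $P(\pi\nabla\chi)$ and of terms with one derivative less on $u$ or $\eta$. The latter are $o(1)\|z\|_s$ by (2.5) and Lemma 1(b).

The second component of $L(\chi z)$ is $\operatorname{div}(\chi U)=\chi g+\nabla\chi\cdot U$. Its norm in $S_s$ is at most $C\|g\|_{S_s}+o(1)\|z\|_s$. For the other part of (2.2), take $\phi\in\dot H^1_{p'}$ with mean zero on $\mathsf B$. Then use Poincaré's inequality in

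$$\int\chi V\cdot\nabla\phi=\int V\cdot\nabla(\chi\phi)-\int\zeta V\cdot\phi\nabla\chi .$$

Summing (3.1) over $j$, we obtain

$$\|z\|_s\le C\|Lz\|_s+o(1)\|z\|_s+C\|\zeta V\|_{L_p(H^{-1}_p)}+C\sum_j\|\pi\nabla\chi_j\|_{\mathcal H^{s-2}}.\tag{3.2}$$

*Step 3: the pressure.* Put $G=P^{-1}P^{-\top}$ and $S=\mu(D^\xi u)P\in S_s$. Multiplying the first equation by $P^{-1}$ gives

$$\nabla\pi+\Lambda_t^2(\rho GU)=R,\tag{3.3}$$

where

$$R=P^{-1}F+\rho(P^{-1}+\partial_tP^{-1})u+P^{-1}\operatorname{div}S+\sigma\operatorname{div}_x(a(\xi)\nabla\eta)\,e_{n+1}\delta_0 .$$

Let $W=\mathcal H^{s-2}+\operatorname{div}\mathcal H^{s-2}$, a space that contains $Y_s$. We claim that

$$\|R\|_W\le C\|F\|_{Y_s}+o(1)\|z\|_s.\tag{3.4}$$

For the second term of $R$, use (2.5) and $T_1\cdot S_s\subset Y_s$. The same two facts apply to the third term, which equals $\operatorname{div}(P^{-1}S)-\sum_k(\partial_kP^{-1})Se_k$. For the last term and $s\le1$, the norm of $a(\xi)\nabla\eta$ in $T_{s-1}$ is $o(1)\|z\|_s$. For $s=2$, the norm of $\operatorname{div}_x(a(\xi)\nabla\eta)$ in $L_p$ is $o(1)\|z\|_2$, and $L_p\,\delta_0\subset W$. This proves (3.4).

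Next let $G_*=G(t_*)$ and $E=\Lambda_t^s(\rho GU)-\rho G_*V$. For any $G^\sharp\in\mathrm{Id}+C_c^\infty(\mathbb R^n)$ we have

$$E=\rho\Lambda_t^s\big((G-G^\sharp)U\big)+\rho(G^\sharp-G_*)V .$$

By Lemma 1(b) for $Z_s$, $\|E\|_p\le(C\|G^\sharp-G_*\|_\infty+o(1))\|z\|_s$. Since $G^\sharp$ can be taken arbitrarily close to $G_*$, we get $\|E\|_p=o(1)\|z\|_s$.

Equation (3.3) now reads

$$\rho G_*V+\nabla\Lambda_t^{s-2}\pi=\Lambda_t^{s-2}R-E .$$

Here $\Lambda_t^{s-2}W\subset L_p(H^{-3}_p)$ and $\operatorname{div}V=\Lambda_t^sg$. Apply Lemma 4 at almost every time, with $\mathcal KV=(\zeta V,\zeta\rho G_*V)\in H^{-1}_p$. This gives

$$\|(\zeta V,\zeta\rho G_*V)\|_{L_p(H^{-1}_p)}\le(C\epsilon+o(1))\|z\|_s+C_\epsilon\|Lz\|_s.\tag{3.5}$$

Since $\Lambda_t^{2-s}L_p(H^{-1}_p)\subset W$, equation (3.3) yields a bound of the same form for $\|\zeta\nabla\pi\|_W$.

On $\mathsf B$ we have $\pi=\mathcal P(\zeta\nabla\pi)$, where $\mathcal P$ is the regularized Poincaré operator with weight $\omega$. By [3], $\mathcal P$ is a pseudodifferential operator of order $-1$ in the space variables. Since $\mathcal H^{s-2}=\Lambda_t^{2-s}L_p+L_p(H_p^{s-2})$, it follows that

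$$\|\pi\nabla\chi_j\|_{\mathcal H^{s-2}}\le C\|\zeta\nabla\pi\|_W .$$

Insert these bounds into (3.2). Choose first $\epsilon$ and then $I$ small. ∎

For $\bar z\in\mathbb E^2(t_0)$ and $f\in L_p(J\times\mathbb R^{n+1};\mathbb R^{n+1})$, we define

$$\mathcal L_{\bar z,f}\,z=\mathcal A'(\bar z)z-\partial_y(f\eta).$$

At level $s=2$ we always take $f=0$.

**Lemma 6.** *The map $\mathcal A:\mathbb E^2(t_0)\to\mathbb F^2(t_0)$ is real analytic. The operator $\mathcal L_{\bar z,f}:\mathbb E^s[J]\to\mathbb F^s[J]$ is bounded and causal, and it depends analytically on $(\bar z,f)$ in the operator norm. With $\xi=\nabla\bar h$ and $b=\gamma\bar v$, the difference $\mathcal L_{\bar z,f}-L_{\xi,b}$ has norm $o(1)$ from $\mathbb E^s[I]$ to $\mathbb F^s[I]$.*

*Proof.* By Lemma 1, $\mathcal A$ is composed of bounded multilinear maps and the analytic map in Lemma 1(c). Put $\eta'=(\nabla\eta,0)$. The first component of $(\mathcal L_{\bar z,f}-L_{\xi,b})z$ is

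$$
\begin{aligned}
&\rho\big(\bar u\cdot\nabla^\xi u+u\cdot\nabla^\xi\bar u-\partial_t\bar h\,\partial_yu-(\partial_t\eta+\bar v\cdot\nabla\eta)\partial_y\bar u\big)\\
&+\operatorname{div}^\xi\big(\mu(\eta'\otimes\partial_y\bar u+\partial_y\bar u\otimes\eta')\big)+\partial_y\big(\mu(D^\xi\bar u)\eta'\big)\\
&-\eta'\partial_y\bar\pi+\sigma\kappa(\bar h)\eta'\delta_0-\partial_y(f\eta).
\end{aligned}
$$

The first line is covered by the first three products in Lemma 1(a), and the second line by $S_2\cdot T_s\subset S_s$. For the third line use $Y_2\cdot T_s\subset Y_s$ and, with (2.3), $L_p\cdot T_{s+1}\subset S_s$.

The third component of the difference vanishes. The second is $-\nabla\eta\cdot\partial_y\bar v$, which lies in $S_s$. For the other part of the norm (2.2) we use

$$\nabla\eta\cdot\partial_y\bar v=\partial_y(\bar v\cdot\nabla\eta)=\operatorname{div}(\eta\,\partial_y\bar v,\,-\eta\operatorname{div}_x\bar v).$$

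For $s=2$ take the first form. The derivative $\partial_t(\bar v\cdot\nabla\eta)$ is controlled in $L_p$ by the products $L_p\cdot T_2$ and $S_2\cdot T_1$. For $s\le1$ take the second form and use $S_2\cdot T_{s+1}\subset\Lambda^{-s}L_p$.

All these estimates are multilinear in the coefficients and carry a factor $o(1)$ over $I$. ∎

**Theorem 7.** *For all $\bar z$ and $f$ as above and every level $s$, the operator $\mathcal L_{\bar z,f}:\mathbb E^s[J]\to\mathbb F^s[J]$ is an isomorphism with causal inverse.*

*Proof.* Write $\mathcal L=\mathcal L_{\bar z,f}$. By Proposition 5, Lemma 6, density and the compactness of $\bar J$, there is $T>0$ such that

$$\|z\|_s\le C\|\mathcal Lz\|_s\qquad(z\in\mathbb E^s[I])\tag{3.6}$$

for all $I\subset J$ with $|I|\le2T$.

Suppose that (3.6) holds for $I=(0,t)$, where $t\ge T$. Take a smooth function $\chi$ of time that vanishes up to $t-T$ and equals one from $t-T/2$ on. Then

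$$\mathcal L(\chi z)=\chi\mathcal Lz+\chi'\,(\rho u-\rho\eta\,\partial_y\bar u,\,0,\,\eta).$$

The last term and $(1-\chi)z$ are controlled by the norm of $z$ over $(0,t)$. Applying (3.6) to $\chi z$ therefore extends the estimate to $(0,\min(t+T,t_0))$. So (3.6) holds on every interval $(0,t)\subset J$.

In particular, each operator $\mathcal L_{\theta\bar z,\theta f}$, $0\le\theta\le1$, is injective with closed range. For $\theta=0$ the range is dense by Theorem 2. The continuity method gives surjectivity for $\theta=1$. The estimate on $(0,t)$ gives causality of the inverse. ∎

### 3.2 Results for the transformed problem

Let $\mathbb U$ be the set of pairs

$$\iota=(u_0,h_0)\in W_p^{2-2/p}(\{y\ne0\})\times W_p^{3-2/p}(\mathbb R^n)$$

that satisfy, with $\xi_0=\nabla h_0$,

$$[u_0]=0,\qquad\operatorname{div}^{\xi_0}u_0=0,\qquad\text{and, if }p>3,\quad[\mu D^{\xi_0}u_0]\mathsf n_{\xi_0}\parallel\mathsf n_{\xi_0}.$$

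For fixed $h_0$ these $u_0$ form a closed linear subspace. It corresponds isomorphically to the compatible velocities in $W_p^{2-2/p}(\mathbb R^{n+1}\setminus\Gamma(0))$, because the shift by $h_0$ is bi-Lipschitz and $\nabla h_0$ multiplies $W_p^{1-2/p}$.

The next lemma adapts the lifting of initial values used in [7, 9].

**Lemma 8.** *There is a real analytic map $\iota\mapsto z^*(\iota)\in\mathbb E^2(t_0)$, defined for all pairs with $[u_0]=0$, such that $z^*(\iota)$ has initial value $\iota$. For $\iota\in\mathbb U$, the operator $\mathcal A$ maps $z^*(\iota)+\mathbb E^2[J]$ into $\mathbb F^2[J]$. Conversely, this affine space contains every $z\in\mathbb E^2(t_0)$ that has initial value $\iota$ and satisfies $\mathcal A(z)\in\mathbb F^2[J]$.*

*Proof.* Extend $u_0$ linearly to $u^*\in X_2(t_0)$, treating its even and odd parts in $y$ separately. Let $h_1=\gamma u_0\cdot\mathsf n_{\xi_0}$. It belongs to the algebra $W_p^{2-3/p}(\mathbb R^n)$. With $A=1-\Delta_x$ put

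$$h^*=(2e^{-tA^{1/2}}-e^{-2tA^{1/2}})h_0+(e^{-tA}-e^{-2tA})A^{-1}h_1 .$$

Then $h^*(0)=h_0$ and $\partial_th^*(0)=h_1$. Let $\pi^*\in S_2(t_0)$ be a linear extension of the jump

$$[\pi^*]=\nu\cdot[\mu D^{\nabla h^*}u^*]\nu+\sigma\kappa(h^*)\in T_1(t_0),$$

where $\nu$ is the unit normal of the graph of $h^*$.

Since $p>2$ and $p\ne3$, the spaces $\mathbb E^2[J]$ and $\mathbb F^2[J]$ are characterized by the vanishing of the existing traces at $t=0$. For $\mathbb E^2[J]$ these are the traces of $u$, $h$, $\partial_th$ and, if $p>3$, $[\pi]$. For $\mathbb F^2[J]$ they are the traces of the last two components and, if $p>3$, of the coefficient of $\delta_0$. Both assertions follow by evaluating $\mathcal A$ at $t=0$. ∎

Let $\mathbb U_c=L_p(J\times\mathbb R^{n+1};\mathbb R^{n+1})$ and $\mathcal C=BC(\bar J\times\mathbb R^n)$. The map $(k,c)\mapsto c\circ\Theta_k$ is isometric in $c$. By density it is continuous from $\mathcal C\times\mathbb U_c$ to $\mathbb U_c$. Moreover,

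$$c\circ\Theta_{k+\eta}-c\circ\Theta_k=\partial_y\Big(\eta\int_0^1c\circ\Theta_{k+\theta\eta}\,d\theta\Big).\tag{3.7}$$

Hence this map is continuously differentiable with values in $Y_1[J]$, with derivative

$$(\eta,\delta c)\mapsto\partial_y(\eta\,c\circ\Theta_k)+\delta c\circ\Theta_k .$$

We set $\mathcal G_c(z)=\mathcal A(z)-c\circ\Theta_h$.

**Lemma 9.** *Every $(\bar z,\bar c)\in\mathbb E^2(t_0)\times\mathbb U_c$ has a neighborhood in which*

$$\|z^1-z^2\|_1\le C\|\mathcal G_c(z^1)-\mathcal G_c(z^2)\|_1\qquad\text{whenever }z^1-z^2\in\mathbb E^2[J].$$

*Moreover, $\mathcal G_c$ is injective on every affine space $z+\mathbb E^2[J]$.*

*Proof.* By (3.7), $\mathcal G_c(z^1)-\mathcal G_c(z^2)=\tilde{\mathcal L}(z^1-z^2)$. Here $\tilde{\mathcal L}$ is the mean of $\mathcal L_{z,\,c\circ\Theta_h}$ over the segment from $z^2$ to $z^1$. By Lemma 6, Theorem 7 and a Neumann series, $\tilde{\mathcal L}$ has a uniformly bounded causal inverse at level 1. This proves the estimate.

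Now suppose $\mathcal G_c(z^1)=\mathcal G_c(z^2)$ and $d=z^2-z^1\in\mathbb E^2[J]$. Let $t_1$ be maximal such that $d=0$ before $t_1$, and assume $t_1<t_0$. The state $z^1+d-d(\cdot-T)$ agrees with $z^2$ before $t_1+T$, and it tends to $z^1$ as $T\to0$. For small $T$, causality of $\tilde{\mathcal L}^{-1}$ gives $d=0$ before $t_1+T$. This is a contradiction. ∎

**Theorem 10.** *For $(\iota,R)\in\mathbb U\times\mathbb F^2[J]$, the equation $\mathcal A(z)=R$ has at most one solution $z=\mathcal S(\iota,R)\in\mathbb E^2(t_0)$ with initial value $\iota$. The domain of $\mathcal S$ is open, and $\mathcal S$ is continuous. It is real analytic along every real analytic family of data in its domain, parametrized by an open subset of a Banach space. In particular, for fixed $h_0$ it is real analytic in $(u_0,R)$.*

*Proof.* Uniqueness follows from Lemmas 8 and 9. For the rest, apply the implicit function theorem to

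$$\mathcal A(z^*(\iota)+\tilde z)-R=0,\qquad\tilde z\in\mathbb E^2[J].$$

The left side takes values in $\mathbb F^2[J]$. Its derivative in $\tilde z$ is an isomorphism by Theorem 7. ∎

Taking $R=\hat c\in\mathbb U_c$, we recover the theorem of [4] on the transformed control, now without smallness and with analytic dependence.

### 3.3 Results for the original problem

Let $\mathcal O\subset\mathbb U\times\mathbb U_c$ be the set of data for which (2.1) has a solution in $\mathbb E^2(t_0)$. Let $\mathbb U_c^m=\{c:\partial_y^jc\in\mathbb U_c\text{ for }0\le j\le m\}$.

**Theorem 11.** *Let $n\ge1$, $p>(n+3)/2$, $p\ne3$ and $t_0>0$.*

(a) *For all $(u_0,h_0,c)\in\mathbb U\times\mathbb U_c$, problem (2.1) has a solution in $\mathbb E^2(T)$ for some $T>0$, and solutions are unique. The set $\mathcal O$ is open, and the solution map $\mathcal O\to\mathbb E^2(t_0)$ is continuous. Moreover $0\in\mathcal O$, and for every $\iota\in\mathbb U$ there is a control $c$ with $(\iota,c)\in\mathcal O$.*

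(b) *For fixed $h_0$, the map $(u_0,c)\mapsto z\in\mathbb E^1(t_0)$ is continuously Fréchet differentiable on the corresponding section of $\mathcal O$. Its derivative in the direction $(\delta u_0,\delta c)$ is the unique $\delta z\in D_{u_0}z^*\delta u_0+\mathbb E^1[J]$ with*

$$\mathcal A'(z)\,\delta z-\partial_y(\delta h\;c\circ\Theta_h)=\delta c\circ\Theta_h.\tag{3.8}$$

(c) *For fixed initial data and $1/p<s<1$, the derivative of $c\mapsto z\in\mathbb E^s(t_0)$ is locally Hölder continuous with exponent $1-s$.*

(d) *For fixed $h_0$ and controls in $\mathbb U_c^m$, the map $(u_0,c)\mapsto z\in\mathbb E^2(t_0)$ is of class $C^m$.*

Since $L_p(J;H^1_p)\subset\mathbb U_c^1$, parts (a) and (d) contain the main theorem of [4].

*Proof.* Uniqueness follows from Lemmas 8 and 9.

*Step 1: an equation for the shift.* We consider the more general equation $\mathcal G_c(z)=R$ with $R\in\mathbb F^2[J]$. Let $\bar z$ be a solution for data $(\bar\iota,\bar c,\bar R)$. Near $(\bar h,\bar\iota,\bar c,\bar R)$, the map

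$$\Sigma(k,\iota,c,R)=\mathcal S(\iota,R+c\circ\Theta_k),\qquad k\in\mathcal C,$$

is defined and continuous with values in $\mathbb E^2(t_0)$. Let $\mathrm{pr}$ denote the height component. By (2.3), it maps $\mathbb E^1(t_0)$ boundedly into $\mathcal C$. The state $z=\Sigma(k,\iota,c,R)$ solves our equation as soon as

$$k-\mathrm{pr}\,\Sigma(k,\iota,c,R)=0.\tag{3.9}$$

For nearby $R_1,R_2$ we have

$$\mathcal S(\iota,R_2)-\mathcal S(\iota,R_1)=\int_0^1\mathcal A'\big(\mathcal S(\iota,R_1+\theta(R_2-R_1))\big)^{-1}d\theta\;(R_2-R_1).$$

By Lemma 6 and Theorem 7, $\mathcal A'(z)^{-1}:\mathbb F^1[J]\to\mathbb E^1[J]$ depends continuously on $z\in\mathbb E^2(t_0)$. Recall that $c\circ\Theta_k$ is continuous with values in $L_p$ and $C^1$ with values in $Y_1[J]$. It follows that $\Sigma$ is differentiable in $(k,c)$ with values in $\mathbb E^1(t_0)$, and that this derivative is continuous in all variables. For fixed $h_0$, Theorem 10 gives the same for the derivative in $u_0$.

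At the base point, put $f=\bar c\circ\Theta_{\bar h}$ and define $N:\mathcal C\to\mathbb E^1[J]$ by $N\eta=\mathcal A'(\bar z)^{-1}\partial_y(f\eta)$. The derivative of (3.9) in $k$ is $\mathrm{Id}-\mathrm{pr}\,N$. By Theorem 7, the operator

$$\mathrm{Id}-N\,\mathrm{pr}=\mathcal A'(\bar z)^{-1}\mathcal L_{\bar z,f}$$

is invertible on $\mathbb E^1[J]$. Hence $\mathrm{Id}-\mathrm{pr}\,N$ is invertible on $\mathcal C$, with inverse $\mathrm{Id}+\mathrm{pr}\,(\mathrm{Id}-N\,\mathrm{pr})^{-1}N$.

The implicit function theorem now solves (3.9) for all nearby data. The solution $k$ is continuous in the data, and for fixed $h_0$ it is $C^1$ in $(u_0,c)$. With $R=0$ this proves openness, continuity and (b). Equation (3.8) follows by differentiation, and it is uniquely solvable by Theorem 7.

The map $(k,c)\mapsto c\circ\Theta_k$ is $C^m$ from $\mathcal C\times\mathbb U_c^m$ to $\mathbb U_c$, by induction from (3.7). So for such controls $\Sigma$ is $C^m$ with values in $\mathbb E^2(t_0)$. This proves (d).

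*Step 2: existence.* Given $(\iota,c)$, apply Step 1 with $\bar z=z^*(\iota)$ and $\bar R=\mathcal G_c(\bar z)$. The translate $\bar R(\cdot-T)$ tends to $\bar R$ as $T\to0$. So $\mathcal G_c(z)=\bar R(\cdot-T)$ is solvable for small $T$, and its solution satisfies (2.1) on $(0,T)$.

Next take such a local solution, and a smooth $\phi:\bar J\to[0,T)$ with $\phi'>0$ and $\phi(t)=t$ near $0$. The pair $(\phi'(t)u(\phi(t)),h(\phi(t)))$ satisfies the divergence, kinematic and tangential stress conditions on $J$. Choose a pressure whose jump fulfils the normal stress condition. Then $\mathcal A_1$ of this state lies in $L_p$ and defines a control with a solution on $J$. This completes (a).

*Step 3: Hölder continuity.* Let $c^1,c^2$ lie in a small ball around a given control, and put $\epsilon=\|c^1-c^2\|_p<1/2$. Let $z^1,z^2$ be the states, $d=z^1-z^2$ and $f^i=c^i\circ\Theta_{h^i}$. By (a) and (b),

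$$\|d\|_2\le C,\qquad\|d\|_1\le C\epsilon .$$

Let $\delta z^i$ be the derivatives in a direction $\delta c$ with $\|\delta c\|_p\le1$. Then $\|\delta z^i\|_1\le C$, and (3.8) gives

$$\mathcal L_{z^1,f^1}(\delta z^1-\delta z^2)=(\delta c\circ\Theta_{h^1}-\delta c\circ\Theta_{h^2})+\partial_y\big((f^1-f^2)\delta h^2\big)-\mathcal B(d,\delta z^2),\tag{3.10}$$

where $\mathcal B=\int_0^1\mathcal A''(z^2+\theta d)\,d\theta$. The operator on the left has a locally uniformly bounded inverse at level $s$. So it suffices to bound the right side by $C\epsilon^{1-s}$ at that level.

The first term is $O(\epsilon)$ in $Y_1$ by (3.7). The function $(f^1-f^2)\delta h^2$ is bounded in $L_p$, and by (3.7) it is $O(\epsilon)$ in $\mathcal H^{-1}$. By interpolation it is $O(\epsilon^{1-s})$ in $\mathcal H^{s-1}$. This bounds the second term.

For the third term, Lemma 6 gives $\|\mathcal B(z,z')\|_s\le C\|z\|_2\|z'\|_s$, and $\mathcal B$ is symmetric. Split $\delta z^2=M_r\delta z^2+(\delta z^2-M_r\delta z^2)$ and use (2.4). We get

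$$\|\mathcal B(z,\delta z^2)\|_s\le C\big(r^{-1}\|z\|_s+r^{1-s}\|z\|_2\big),\qquad z\in\mathbb E^2[J],\ 0<r\le1.\tag{3.11}$$

Choose $l\geq1$ with $2^{-l}\simeq\epsilon$ and write $d=\sum_{j=0}^ld_j$, where

$$d_0=M_1d,\qquad d_j=(M_{2^{-j}}-M_{2^{1-j}})d\quad(0<j<l),\qquad d_l=d-M_{2^{1-l}}d .$$

By (2.4), $\|d_j\|_2\le C2^j\epsilon$ and $\|d_j\|_s\le C2^{-j(1-s)}\epsilon$. For $j=l$ the first bound also uses $\|d\|_2\le C$. Applying (3.11) to $d_j$ with $r=2^{-j}$ yields

$$\|\mathcal B(d,\delta z^2)\|_s\le C\epsilon\sum_{j=0}^l2^{js}\le C\epsilon^{1-s}.$$

This proves (c). ∎

### 3.4 Sharpness

**Theorem 12.**

(a) *Fix the initial data. If $c\mapsto z\in\mathbb E^2(t_0)$ has a directional derivative in every direction of $\mathbb U_c$ at a point of $\mathcal O$, then at that point $\partial_yc\in L_{p,\rm loc}(J\times\mathbb R^{n+1})$.*

(b) *Let $\mu_1\ne\mu_2$, $u_0=0$ and $h_0=0$. There is $\phi\in C_c^\infty(J\times\mathbb R^{n+1};\mathbb R^{n+1})$ such that the functional*
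$$j(c)=\int u^{\rm ph}\cdot\phi\,d(t,x,y)$$
*is of class $C^{1,\beta}$ in no neighborhood of $0\in\mathbb U_c$, for any $\beta>1-1/p$. In particular it is not $C^2$ near $0$.*

*Proof.* (a) Let $\bar z$ be the state and $f=c\circ\Theta_{\bar h}$. We first show that for every $(t,x)\in J\times\mathbb R^n$, some direction $\delta c$ gives $\delta h(t,x)\ne0$.

Suppose not. Since $L_p$ is dense in $Y_1[J]$, the height component of $\mathcal L_{\bar z,f}^{-1}F$ then vanishes at $(t,x)$ for all $F\in Y_1[J]$. Take $\zeta\in C_c^\infty(J\times\mathbb R^n;\mathbb R^n)$ and $\omega\in C_c^\infty(\mathbb R)$ with $\omega(0)=1$. Define $z\in\mathbb E^1[J]$ by

$$\eta=\operatorname{div}_x\zeta,\qquad\pi=0,\qquad P_{\nabla\bar h}^\top u=\big(-\omega'(y)\partial_t\zeta,\ \omega(y)\partial_t\eta+\bar v\cdot\nabla\eta\big).$$

The last two components of $\mathcal L_{\bar z,f}z$ vanish, while $\eta(t,x)$ is arbitrary. This is a contradiction.

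Now suppose that the directional derivative $\delta z$ exists in $\mathbb E^2(t_0)$. Then $\mathcal A'(\bar z)\delta z$ is the limit in $\mathbb F^2$ of difference quotients that lie in the closed subspace $L_p$. By (3.8), $\partial_y(f\,\delta h)\in L_p$. The function $\delta h$ is continuous and independent of $y$. So $\partial_yf$ is in $L_p$ over a neighborhood of every point where $\delta h\neq0$. This proves (a).

(b) We place a thin layer of force at the interface and move the interface across it. By the first part of the proof, there is $c^0\in\mathbb U_c$ such that $z^0=L_0^{-1}c^0$ has a height component $\eta\not\equiv0$. Choose $g\in C_c^\infty(J\times\mathbb R^n)$ with $\eta^2g\not\equiv0$. Choose $\psi\in C_c^\infty(\mathbb R)$ with $\psi(r)=r^2$ for $|r|\le\|\eta\|_\infty$. For $\lambda\to\infty$ and $\theta\in\{-1,0,1\}$ put

$$\alpha=\frac{\lambda^{1/p-2}}{\log\lambda},\qquad c_\lambda=-\alpha\lambda^2\psi''(\lambda y)\,g\,e_1,\qquad c=c_\lambda+\theta\lambda^{-1}c^0 .$$

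Then $\|c\|_p\to0$ and $\lambda^{-2}=o(\alpha)$.

*An approximate state.* Take $\omega$ as in (a) and let

$$\Psi=\psi(\lambda y+\theta\eta)\,g,\qquad m=-1_{\{y>0\}}\,\omega(y)\,[\mu^{-1}]\,\eta^2g\,e_1 .$$

The field $\ell=\mu^{-1}\Psi e_1+\theta^2m$ has no jump, and it belongs to $X_2[J]$. Since $\eta$ is Lipschitz in $(t,x)$ and $\nabla^2\eta\in L_p$,

$$\|\ell\|_{X_2}=O(\lambda^{2-1/p}),\qquad\|\ell\|_{X_1}=O(\lambda^{1-1/p}),\qquad\|(\Psi,\partial_t\Psi,\nabla_x\Psi)\|_p=O(\lambda^{-1/p}).$$

Let $Dm$ and $\operatorname{div}m$ be computed in each half-space, and put

$$R_m=(\rho\partial_tm-\operatorname{div}(\mu Dm),\ \operatorname{div}m,\ 0)\in\mathbb F^2[J].$$

This does not depend on $\lambda$ or $\theta$. We have $\mu D\ell=D(\Psi e_1)+\theta^2\mu Dm$, and therefore

$$L_0(\ell,0,0)=-\partial_y^2\Psi\,e_1+\theta^2R_m+O(\lambda^{-1/p})\qquad\text{in }\mathbb F^1[J].$$

Note that $-\alpha\,\partial_y^2\Psi\,e_1=c_\lambda\circ\Theta_{\theta\eta/\lambda}$. With $z^1=(u^1,\pi^1,h^1)=-L_0^{-1}R_m$, define

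$$z^{\rm a}=\theta\lambda^{-1}z^0+\alpha(\ell,0,0)+\alpha\theta^2z^1 .$$

Then $\|z^{\rm a}\|_2\to0$. The quantities $\|z^{\rm a}\|_1$, $\|u^{\rm a}\|_\infty$ and $\|(\partial_th^{\rm a},\nabla h^{\rm a})\|_{T_2}$ are all $O(\lambda^{-1})$.

For small $z\in\mathbb E^2[J]$, each term of $\mathcal A(z)-L_0z$ other than $\rho u\cdot\nabla u$ has a factor $\partial_th$ or $\nabla h$. So Lemma 1 gives

$$\|\mathcal A(z)-L_0z\|_1\le C\big(\|(\partial_th,\nabla h)\|_{T_2}+\|u\|_\infty\big)\|z\|_1 .$$

At $z^{\rm a}$ this is $O(\lambda^{-2})$. By (3.7),

$$\|c\circ\Theta_{h^{\rm a}}-c_\lambda\circ\Theta_{\theta\eta/\lambda}-\theta\lambda^{-1}c^0\|_{Y_1}\le C\alpha\|c_\lambda\|_p+C\lambda^{-2}=o(\alpha).$$

Thus $\|\mathcal G_c(z^{\rm a})\|_1=o(\alpha)$. By Theorem 11(a) and Lemma 9, the exact state $z$ satisfies $\|z-z^{\rm a}\|_1=o(\alpha)$.

*The second difference.* The field $m+u^1$ has a nonzero jump, so it does not vanish identically. Choose $\phi$ with $\int(m+u^1)\cdot\phi\ne0$. Since $\|u\|_p$ and $\|h\|_\infty$ are $O(\lambda^{-1})$,

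$$j(c)=\int u\cdot(\phi\circ\Theta_h)=\int u\cdot\phi+O(\lambda^{-2}).$$

Using $\|\Psi\|_p\to0$, we conclude that

$$j(c_\lambda+\lambda^{-1}c^0)-2j(c_\lambda)+j(c_\lambda-\lambda^{-1}c^0)=2\alpha\int(m+u^1)\cdot\phi+o(\alpha).$$

If $j$ were $C^{1,\beta}$ near $0$, the left side would be $O(\lambda^{-1-\beta})$. For $\beta>1-1/p$ this is $o(\alpha)$, a contradiction. ∎

## 4 Consequences for the application of optimization methods

We return to physical coordinates and keep the control space $\mathbb U_c$.

**Corollary 13.**

(a) *Let $p\le\tilde p<\infty$ and $(n+1)(1/p-1/\tilde p)<1-2/p$. This allows every $\tilde p\in[p,\infty)$ if $p\ge n+3$. For fixed $h_0$, the map $(u_0,c)\mapsto u^{\rm ph}\in C(\bar J;L_{\tilde p})$ is continuously differentiable on the corresponding section of $\mathcal O$, with*
$$\delta u^{\rm ph}=(\delta u-\delta h\,\partial_yu)\circ\Theta_{-h}.$$

(b) *Fix the initial data. Let $\Phi_1,\Phi_2\in C^2(\bar J\times\mathbb R^{n+1}\times\mathbb R^{n+1})$ vanish for large $|(x,y)|$, and put*
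$$j(c)=\sum_{i=1}^2\int_J\int_{\Omega_i(t)}\Phi_i(t,x,y,u^{\rm ph})\,d(x,y)\,dt .$$
*Then $j$ is locally of class $C^{1,\beta}$ on the corresponding section of $\mathcal O$, for every $\beta<1-1/p$. Its derivative is*
$$j'(c)\delta c=\int_{J\times\mathbb R^{n+1}}\big(\partial_u\Phi\cdot\delta u+\partial_y\Phi\,\delta h\big)\,d(t,x,y).$$
*Here $\Phi=\Phi_1$ for $y<0$ and $\Phi=\Phi_2$ for $y>0$, and the derivatives of $\Phi$ are evaluated at $(t,x,y+h,u)$.*

*Proof.* (a) In each half-space, $\mathcal H^1(t_0)$ embeds into $C(\bar J;W_p^{1-2/p})$. Hence it embeds into $C(\bar J;L_{\hat p})$ for all $\hat p$ from $p$ to some exponent above $\tilde p$. By Theorem 11, $u$ is $C^1$ and $\partial_yu$ is continuous with values in these spaces, and $h$ is $C^1$ with values in $\mathcal C$. Formula (3.7) then gives differentiability and the stated derivative.

For continuity of the derivative in the operator norm, note that

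$$\|\delta u\circ\Theta_{-h}-\delta u\circ\Theta_{-h'}\|_{C(\bar J;L_p)}\le C\|h-h'\|_\infty^{1-2/p}\|\delta u\|_{X_1},$$

and interpolate with the bound in $L_{\hat p}$ for some $\hat p>\tilde p$.

(b) In transformed coordinates, $j(c)=\int\Phi(t,x,y+h,u)$. Locally in $c$, the pair $(u,h)$ is bounded in $L_\infty$ and Lipschitz in $L_p$, and the integrand has support in a fixed compact set. Since $p>2$, Taylor's formula gives the derivative. The coefficients $\partial_u\Phi$ and $\partial_y\Phi$ are locally Lipschitz in $c$ with values in $L_{p'}$. By Theorem 11(c), the map from $c$ to the operator $\delta c\mapsto(\delta u,\delta h)\in L_p\times L_p$ is locally Hölder continuous with every exponent below $1-1/p$. ∎

The functionals in (b) include velocity tracking and the tracking of a phase region. Since $\mathcal O$ is open, a local minimizer $\bar c$ of $j$ over a convex set $U_{\rm ad}\subset\mathbb U_c$ satisfies

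$$j'(\bar c)(c-\bar c)\ge0\qquad\text{for all }c\in U_{\rm ad}.$$

No smallness or spatial regularity of $\bar c$ is needed. By Theorem 12(b), however, an analysis of optimization methods in $L_p$ cannot assume in general that $j'$ is locally Lipschitz when the viscosities differ.
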